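\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\minisec}[1]{\bigskip\noindent{\bf #1.}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}

\title{\sc Substitution Closures: Decidability and Unavoidable Threads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one can decide whether the substitution closure of a finitely based class of permutations or graphs is again finitely based, and likewise for wreath products of permutation classes. The proof rests on a structure theorem: outside a bounded set, every basis element is covered by a bounded number of pin sequences whose relation to the other vertices is completely controlled.
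\end{abstract}

\section{Introduction}

Substitution is a standard way of making a large class of graphs or permutations from a small one, and many useful properties survive it, perfection among them~\cite{Lov}. Having a finite basis is not such a property. The problem of telling when a finite basis does survive goes back, for graphs, to Giakoumakis~\cite{Gia}, and was taken up for permutations by Atkinson, Ru\v{s}kuc, and Smith~\cite{ARS}. In both settings it has been solved for classes with a single basis element. We solve it algorithmically for all finite bases:

\begin{theorem}\label{main}
There is an algorithm which, given the finite basis of a class of permutations, graphs, digraphs, tournaments, or posets, decides whether the substitution closure of the class is finitely based, and lists the basis if it is.
\end{theorem}

\minisec{Structures and classes}
One language covers all of these objects. Fix a finite set of $g\ge2$ \emph{colours} with an involution. A \emph{structure} $G$ is a finite nonempty set $V(G)$ with a colour $c(u,v)$ for each ordered pair of distinct vertices, such that the involution takes $c(u,v)$ to $c(v,u)$. We say that $u$ \emph{sees} $v$ in the colour $c(u,v)$. Graphs need two colours and digraphs need four. A permutation is a structure on the points of its plot, where $c(u,v)$ is the quadrant occupied by $v$ when $u$ is the origin.

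Substructures are always induced, and $G$ \emph{contains} every structure isomorphic to one of its substructures. A \emph{class} is a nonempty set of structures closed under containment. Its \emph{basis} consists of the minimal structures outside it, and $\Av(B)$ denotes the structures containing no member of $B$. Permutations, tournaments, and posets each form a class whose basis elements have at most three vertices. Thus the basis of a permutation class, say, changes by only finitely many elements if it is computed among all structures, and we may work with arbitrary structures throughout.

\minisec{Substitution}
A vertex \emph{splits} a set to which it does not belong if it sees two members of the set in different colours. A \emph{module} is a set that no vertex splits, and a structure is \emph{prime} if its only nonempty modules are the singletons and the whole vertex set. For permutations, modules are intervals and prime means simple. If $M$ is a module of $G$ and $x\in M$, then $G$ is the result of \emph{substituting} $G[M]$ for $x$ in $G-(M\setminus\{x\})$.

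The \emph{substitution closure} $\langle\C\rangle$ is the smallest class that contains $\C$ and is closed under this operation. A prime structure contained in a substitution is contained in one of its two ingredients. It follows by induction that $G\in\langle\C\rangle$ precisely when all prime substructures of $G$ lie in $\C$, so the basis of $\langle\C\rangle$ consists of the minimal prime structures outside $\C$. The \emph{wreath product} $\C[\D]$ consists of the structures that can be partitioned into modules lying in $\D$ so that a transversal induces a member of $\C$.

For an example, take a long path $v_1\cdots v_n$, add a vertex adjacent to $v_2$ and $v_3$, and add another adjacent to $v_{n-2}$ and $v_{n-1}$. This graph is prime and has just two triangles. A prime induced subgraph containing both triangles is connected, so it contains the path between them. Hence $\langle\Av(2K_3)\rangle$ is not finitely based.

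Giakoumakis~\cite{Gia} showed that such examples exist and gave a sufficient condition for finiteness, and Zverovich~\cite{Zve} gave a method for generating the basis. Giakoumakis and Olariu~\cite{GO} characterised the graphs that have finitely many minimal prime extensions, and Atkinson, Ru\v{s}kuc, and Smith~\cite{ARS} listed the permutations $\beta$ for which $\langle\Av(\beta)\rangle$ is finitely based. These classifications do not determine what happens when several structures are forbidden, since one of them may destroy the extensions of another. For instance, $\langle\Av(2K_3,P_4)\rangle$ has basis $\{P_4\}$. The finite basis problem for wreath products of permutation classes was studied by Atkinson and Stitt~\cite{AS} and by Brignall~\cite{Bri}, who proved that $\C[\D]$ is finitely based if $\C$ and $\D$ are and the pin sequences in $\D$ have bounded length. We know of no earlier decision procedure for either problem.

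Our method treats the two problems together. Call a class \emph{constructible} if it is obtained from finitely based classes by finitely many unions, intersections, substitution closures, and wreath products of permutation classes. Such a class is given by the expression that builds it.

\begin{theorem}\label{general}
For constructible classes $\C$ and $\D$, it is decidable whether $\C$ is finitely based and whether $\C\subseteq\D$. If the basis of $\C$ is finite then it can be computed. If $\C$ is a permutation class then its basis, finite or not, has a rational generating function.
\end{theorem}

For example, one can decide whether every prime member of $\Av(B)$ avoids a given structure $H$, since this says that $\Av(B)\subseteq\langle\Av(H)\rangle$.

\minisec{Pin sequences}
We follow the plan by which Brignall, Ru\v{s}kuc, and Vatter~\cite{BRV} decided whether a permutation class has finitely many simple permutations: find a long pin sequence, write it as a word, and show that the property in question depends on a finite amount of information about the word. Pin sequences were introduced by Brignall, Huczynska, and Vatter~\cite{BHV}. Their counterparts in graphs are the reducing pseudopaths of~\cite{Zve} and the chains of Chudnovsky, Kim, Oum, and Seymour~\cite{CKOS}, and the plan was carried over to graphs by Brignall, Choi, Jeong, and Oum~\cite{BCJO}.

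In those decision procedures the pin sequence is studied on its own. A basis element may need several pin sequences, which might appear to interact in arbitrary ways, and we have to alter one of them while keeping the whole structure minimal. Section~\ref{threads} shows that minimality itself limits the interaction, and Sections~\ref{words} and~\ref{decide} make the alteration.

\section{The Easy Reductions}

We first describe every constructible class by a finite list of forbidden configurations. An intersection of modules is a module, so two distinct vertices $x,y$ of $G$ lie in a smallest module $\cl_G(x,y)$. The following facts are immediate from the definitions.
\begin{itemize}
\item[(M1)] A module of $G$ meets a substructure $H$ in a module of $H$. Hence $\cl_H(x,y)\subseteq\cl_G(x,y)$.
\item[(M2)] If $Q$ is a module of $G$, then the modules of $G[Q]$ are modules of $G$. Hence $\cl_{G[Q]}(x,y)=\cl_G(x,y)$ for $x,y\in Q$.
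\item[(M3)] If $G$ is partitioned into modules and $H$ is induced by a transversal, then the union of the parts meeting a module of $H$ is a module of $G$. Hence $\cl_H(x,y)=\cl_G(x,y)\cap V(H)$.
\end{itemize}

A \emph{linked pattern} $(P,R)$ is a structure $P$ with a set $R$ of ordered triples of distinct vertices, called \emph{links}. An \emph{occurrence} of it in $G$ is a copy of $P$ in which every link $(x,y,z)$ \emph{holds}, meaning that $z\in\cl_G(x,y)$. We say that $G$ contains $(P,R)$ if it has an occurrence, and write $\Av(\LL)$ for the structures containing no member of a set $\LL$ of linked patterns. By (M1), $\Av(\LL)$ is closed under containment. Ordinary patterns are those with no links.

\begin{lemma}\label{prime}
A nonempty set $Z\subseteq V(G)$ lies in a prime substructure of $G$ if and only if $Z\subseteq\cl_G(x,y)$ for all distinct $x,y\in Z$.
\end{lemma}
\begin{proof}
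Necessity follows from (M1). For sufficiency, take a minimal substructure $H$ that includes $Z$ and satisfies the condition, and suppose that $Q\ne V(H)$ is a module of $H$ with $|Q|\ge2$. If $|Q\cap Z|\ge2$ then $Z\subseteq Q$, and $H[Q]$ satisfies the condition by (M2). Otherwise delete all but one vertex of $Q$, keeping the vertex of $Z$ if there is one. The result satisfies the condition by (M3). Both cases contradict minimality, so $H$ is prime.
\end{proof}

The last part of the next proof adapts the argument with minimal blocks in Brignall~\cite{Bri}.

\begin{proposition}\label{reduce}
For every constructible class, one can compute a finite set $\LL$ of linked patterns such that the class is $\Av(\LL)$.
\end{proposition}
\begin{proof}
This is clear for finitely based classes. Suppose that $\C=\Av(\LL_1)$ and $\D=\Av(\LL_2)$. Then $\C\cap\D=\Av(\LL_1\cup\LL_2)$. For $\C\cup\D$, take every structure that is the union of a copy of a pattern from $\LL_1$ and a copy of a pattern from $\LL_2$, possibly overlapping, and give it the links of both.

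A prime structure contains $(P,R)$ exactly when it contains $P$. By Lemma~\ref{prime}, we therefore obtain $\langle\C\rangle$ by giving each pattern of $\LL_1$ all possible links.

Now let $\C$ and $\D$ be permutation classes. We claim that a permutation $\pi$ lies outside $\C[\D]$ if and only if it has an occurrence $X$ of a member of $\LL_1$ such that
\begin{equation}\label{wreath}
\pi[\cl_\pi(x,y)]\notin\D\quad\text{for all distinct }x,y\in X.
\end{equation}
Given such an $X$, any partition of $\pi$ into intervals from $\D$ puts the points of $X$ in different parts. A transversal through $X$ then lies outside $\C$ by (M3), so $\pi\notin\C[\D]$.

For the converse, cut $\pi$ from left to right into intervals $I_1,I_2,\dots$, where $I_j$ is the longest interval in $\D$ beginning at the first unused point $x_j$. If $\pi\notin\C[\D]$, then the transversal $\{x_1,x_2,\dots\}$ has an occurrence $X$ of a member of $\LL_1$, and by (M1) this is an occurrence in $\pi$. Suppose that $J=\cl_\pi(x_i,x_j)$ induces a member of $\D$, where $i<j$, and let $I_l$ be the first part meeting $J$. If $x_l\in J$, then $J$ contradicts the choice of $I_l$. If not, then $l<i$ and the intervals $J$ and $I_l$ overlap. In that case $J\setminus I_l$ is an interval in $\D$ that begins at $x_{l+1}$ and contains $x_j$, contradicting the choice of $I_{l+1}$. This proves the claim.

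By (M2), condition \eqref{wreath} says that each $\cl_\pi(x,y)$ includes an occurrence $Y_{xy}$ in $\pi$ of a member of $\LL_2$. So we forbid all possible unions of $X$ with such sets $Y_{xy}$, equipped with their own links and with the links $(x,y,z)$ for $z\in Y_{xy}\setminus\{x,y\}$. Together with the basis of the class of all permutations, these finitely many linked patterns define $\C[\D]$.
\end{proof}

\section{Unavoidable Threads}\label{threads}

A \emph{thread} in $G$ is a sequence of distinct vertices $p_0,\dots,p_r$, called its \emph{pins}, together with a partition of the other vertices into a nonempty \emph{base} $M$ and a possibly empty \emph{top} $T$, such that:
\begin{itemize}
\item[(T1)] for $1\le i\le r$, the pin $p_i$ sees all of $M\cup\{p_0,\dots,p_{i-2}\}$ in one colour $\alpha_i$, and sees $p_{i-1}$ in a different colour $\beta_i$;
\item[(T2)] no vertex of $T$ splits $M\cup\{p_0,\dots,p_{r-1}\}$.
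\end{itemize}
Condition (T1) is the defining property of a pin sequence. What distinguishes a thread is that every other vertex of $G$ must belong to the base or the top.

To find threads we use a forcing digraph familiar from modular decomposition algorithms~\cite{EGMS}. Fix a link $(x,y,z)$ that holds in $G$. Let $D$ be the digraph on $V(G)\setminus\{x\}$ with an arc $u\to v$ whenever $v$ splits $\{x,u\}$. A set containing $x$ is a module exactly when no arc leaves it, so $\cl_G(x,y)$ consists of $x$ and the vertices reachable from $y$. Deleting a vertex other than $x$ from $G$ simply deletes it from $D$.

A vertex $b\notin\{x,y,z\}$ is a \emph{bottleneck} of the link if the link fails in $G-b$, that is, if $b$ lies on every path from $y$ to $z$. List the bottlenecks as $b_1,\dots,b_n$ in the order in which one such path meets them, and put
\[
M_i=\cl_{G-b_i}(x,y),\qquad L_i=M_{i+1}\setminus(M_i\cup\{b_i\}).
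\]
We call $L_1,\dots,L_{n-1}$ the \emph{layers} of the link. These sets have the following properties.
\begin{itemize}
\item[(B1)] We have $b_j\in M_i$ if and only if $j<i$. Consequently $M_i\cup\{b_i\}\subseteq M_{i+1}$, and the layers are disjoint and contain no bottleneck of the link.
\item[(B2)] The vertex $b_i$ splits $M_i$, and no other vertex does. Thus every arc leaving $M_i$ ends at $b_i$.
\item[(B3)] Every vertex of $L_i$ can be reached from $b_i$ by a path inside $L_i\cup\{b_i\}$.
\end{itemize}
For (B1), the chosen path reaches $b_j$ without using $b_i$ if $j<i$. If $j>i$ then it leads from $b_j$ to $z$ without using $b_i$, so $b_j\in M_i$ would give $z\in M_i$. The inclusion follows because paths inside $M_i$ avoid $b_{i+1}$. Property (B2) holds because $M_i$ is a module of $G-b_i$ but, since it misses $z$, not of $G$. For (B3), take a path from $y$ inside $M_{i+1}$ and discard everything up to and including its last vertex in $M_i$.

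The next lemma is the heart of the matter.

\begin{lemma}\label{layers}
Let $d\in L_h$, and let $Q$ be a module of $G-d$ that meets two different layers other than $L_h$. Then $Q$ includes every layer other than $L_h$.
\end{lemma}
\begin{proof}
Since $d$ is not a bottleneck and is not $x$, $y$, or $z$, some path $W$ from $y$ to $z$ avoids it. By (B2), for each $l$ the part of $W$ before $b_l$ lies in $M_l$ and the rest lies outside $M_l$. Given $u\in L_l$ with $l\ne h$, follow $W$ as far as $b_l$ and then use (B3). We obtain a path $W_u$ from $y$ to $u$ that avoids $d$, lies in $M_{l+1}$, passes through $b_1$, and stays outside $M_1$ from $b_1$ onward.

Choose $u\in Q\cap L_i$ and $u'\in Q\cap L_j$, where $i<j$ and $i\ne h$, and write $W_u$ as $y=q_0,\dots,q_s=u$. By (B1) and (B2), $u'$ sees all of $M_{i+1}$ in one colour $\gamma$. We claim that $Q$ contains $b_1$ and at least one of $x$ and $y$.

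Let $t$ be least such that $q_t,\dots,q_s\in Q$. The claim is clear if $t=0$, so suppose that $t\ge1$. As $q_{t-1}\notin Q$, it does not split $\{q_t,u'\}$, and so $c(q_t,q_{t-1})=\gamma$. Since $q_{t-1}\to q_t$ is an arc, $c(q_t,x)\ne\gamma$. Thus $x$ splits $\{q_t,u'\}$, and $x\in Q$. If $q_t$ came after $b_1$ on $W_u$, then it would see $y$ as it sees $x$, by (B2). This would give $y\in Q$, and hence $q_{t-1}\in\cl_{G-d}(x,y)\subseteq Q$, a contradiction. So $b_1$ is among $q_t,\dots,q_s$, which proves the claim.

Fix $a\in Q\cap\{x,y\}$, and let $v\in L_l$ with $l\ne h$. Each vertex of $W_v$ after $b_1$ sees $a$ as it sees $x$, and therefore splits the pair formed by $a$ and its predecessor on $W_v$. Starting from $b_1$, all these vertices in turn belong to $Q$. In particular $v\in Q$.
\end{proof}

\begin{theorem}\label{structure}
Let $Z$ be an occurrence in $G$ of a linked pattern with at most $k$ vertices, and suppose that every vertex outside $Z$ is a bottleneck of one of its links. Then the bottlenecks of each link, taken in order, can be cut into at most $3k^3$ runs, each of which is the sequence of pins of a thread whose base has at least two vertices. In particular, at most $3k^6$ such threads cover $V(G)\setminus Z$.
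\end{theorem}
\begin{proof}
Fix a link, with the notation above. We show first that the bottlenecks of any other link $(x',y',z')$ meet at most three of its layers. Otherwise choose four of them in four different layers, and name them $d_1,d_2,d_3,d_4$ in their order as bottlenecks of $(x',y',z')$. By (B1), the module $\cl_{G-d_3}(x',y')$ of $G-d_3$ contains $d_1$ and $d_2$ but not $d_4$. This contradicts Lemma~\ref{layers}.

Every nonempty layer contains a vertex of $Z$ or a bottleneck of another link. There are at most $k(k-1)(k-2)$ links, so fewer than $3k^3$ layers are nonempty. Cut the sequence $b_1,\dots,b_n$ between $b_i$ and $b_{i+1}$ whenever $L_i\ne\emptyset$. If $b_s,\dots,b_t$ is one of the resulting runs, then $M_i=M_s\cup\{b_s,\dots,b_{i-1}\}$ for $s\le i\le t$. Now (B2) gives (T1) and (T2) with base $M_s$, and this base contains $x$ and $y$.
\end{proof}

The hypothesis holds for any occurrence of a member of $\LL$ in a basis element of $\Av(\LL)$, because deleting a vertex must destroy the occurrence. By Lemma~\ref{prime}, it also holds for every structure that is minimal subject to being prime and including a given set of $k$ vertices. For graphs and $k\le2$, such structures were determined by Cournier and Ille~\cite{CI}.

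\section{Pin Words}\label{words}

Let $\Sigma$ be the set of ordered pairs of distinct colours, and consider a thread with $r\ge2$. Its \emph{inner pins} are $p_1,\dots,p_{r-1}$, its \emph{frame} is the substructure on all the other vertices, and its \emph{pin word} is
\[
(\alpha_1,\beta_1)\cdots(\alpha_{r-1},\beta_{r-1})\in\Sigma^*.
\]
Conditions (T1) and (T2) rebuild $G$ from the frame (divided into $M$, $p_0$, $p_r$, and $T$), the pair $(\alpha_r,\beta_r)$, and the pin word. The same rules make sense with any nonempty word $w$ in place of the pin word, and we denote the resulting structure by $G(w)$.

\begin{lemma}\label{absorb}
A module with at least two vertices contains all of the inner pins of a thread or none of them.
\end{lemma}
\begin{proof}
Regard the base as lying below $p_0$, each pin as lying below the next, and the top as lying above $p_r$. Any module $Q$ obeys two rules.
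\begin{itemize}
\item If $Q$ contains $p_i$, where $i<r$, and a vertex below $p_i$, then it contains $p_{i+1}$, which splits these two.
\item If $Q$ contains $p_i$, where $i\ge1$, and a vertex $v$ above $p_i$, then it contains $p_{i-1}$ or all of $M\cup\{p_0,\dots,p_{i-2}\}$. Indeed, $v$ sees everything below $p_i$ in one colour, and this colour differs from at least one of $\alpha_i$ and $\beta_i$.
\end{itemize}
Suppose that $Q$ contains an inner pin $p_t$ and another vertex. The rules show that $Q$ has vertices both below and above $p_t$, so it contains $p_t,\dots,p_r$. Let $i$ be least such that $p_i,\dots,p_r\in Q$. If $i\ge2$, then the second rule gives $M\cup\{p_0,\dots,p_{i-2}\}\subseteq Q$, and the first gives $p_{i-1}\in Q$, a contradiction.
\end{proof}

A \emph{shadow} of a word is obtained by keeping some of its letters and replacing each maximal run of the others by one symbol $*$. For example, $ab{*}e{*}$ is a shadow of $abcdef$ that keeps three letters. Write $w\equiv_j w'$ if $w$ and $w'$ have the same shadows keeping at most $j$ letters. This is a variant of Simon's congruence~\cite{Sim}, and shadows play the part taken in~\cite{BRV} by the order on pin words. We use three properties.
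\begin{itemize}
\item[(S1)] The relation $\equiv_j$ is preserved by concatenation, since the shadows of $uv$ are the concatenations of shadows of $u$ and $v$, with $**$ shortened to $*$.
\item[(S2)] If $a,a'$ are letters and $wa\equiv_{j+1}w'a'$, then $a=a'$ and $w\equiv_jw'$, as one sees from the shadows that keep the last letter. The same holds for first letters.
\item[(S3)] For $j\ge1$, a word of length at most one is equivalent only to itself.
\end{itemize}

\begin{lemma}\label{transfer}
Let $k\ge2$, and let $w\equiv_kw'$ be nonempty words. Then $G(w)$ and $G(w')$ contain the same linked patterns with at most $k$ vertices.
\end{lemma}
\begin{proof}
A set $S$ of inner pins determines a shadow of the pin word. This shadow records the pair $(\alpha_i,\beta_i)$ for each $p_i\in S$, whether $p_{i-1}$ lies in $S\cup\{p_0\}$, and whether the last inner pin lies in $S$. By (T1) and (T2), it therefore determines all colours among the vertices of $S$ and the frame. So every set of vertices of $G(w')$ having at most $k$ inner pins has a \emph{copy} in $G(w)$: an isomorphic set in which the frame vertices are unchanged and inner pins correspond to inner pins.

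Let $Z'$ be an occurrence in $G(w')$ of a linked pattern with at most $k$ vertices, and let $Z$ be a copy of it in $G(w)$. Suppose that a link $(x,y,z)$ of $Z$ fails, so that $Q=\cl_{G(w)}(x,y)$ misses $z$. By Lemma~\ref{absorb}, $Q$ contains all the inner pins or none. Let $Q'$ consist of the frame vertices of $Q$ together with, correspondingly, all or none of the inner pins of $G(w')$.

If a vertex outside $Q'$ split two vertices of $Q'$, then at most two of these three vertices would be inner pins, and their copy would show that $Q$ is not a module. Thus $Q'$ is a module of $G(w')$. It contains the vertices of $Z'$ corresponding to $x$ and $y$, but not the one corresponding to $z$, which is a contradiction. Hence $Z$ is an occurrence, and the lemma follows by symmetry.
\end{proof}

\begin{lemma}\label{repeat}
Every word $w\in\Sigma^*$ of length at least $\ell=g^{7k+10}$ has a factorisation $w=w_1uw_2$ into nonempty words such that $|u|\le\ell$, $w_1u\equiv_{k+1}w_1$, and $uw_2\equiv_{k+1}w_2$.
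\end{lemma}
\begin{proof}
Put $j=k+1$ and $e=|\Sigma|$, so that $2\le e\le g^2$ and $\ell\ge8(2e^3)^j$. Write $w=a_1\cdots a_n$. All shadows in this proof keep at most $j$ letters. For $0\le i\le n$, let $A_i$ be the set of shadows of $a_1\cdots a_i$ that end in $*$, and let $B_i$ be the set of shadows of $a_{i+1}\cdots a_n$ that begin with $*$.

As $i$ grows, $A_i$ increases and $B_i$ decreases. Each set has at most $\sum_{h=0}^j(2e)^h<2(2e)^j$ elements. The indices $0,\dots,n$ therefore fall into fewer than $4(2e)^j$ intervals on which both sets are constant, and one of these intervals has more than $2e^{2j}\ge e^{2j}+2j+1$ indices. It contains neither $0$ nor $n$, because $A_0\ne A_1$ and $B_{n-1}\ne B_n$. Discard the first $j$ and the last $j$ indices of this interval. Among those that remain there are $s<t\le s+e^{2j}$ with
\[
a_{s-j+1}\cdots a_{s+j}=a_{t-j+1}\cdots a_{t+j}.
\]

For $i>j$, the shadows of $a_1\cdots a_i$ are formed by following a member of $A_{i-h}$ that keeps at most $j-h$ letters by the last $h$ letters of the word, where $0\le h\le j$. Hence $a_1\cdots a_s\equiv_ja_1\cdots a_t$. Symmetrically, $a_{s+1}\cdots a_n\equiv_ja_{t+1}\cdots a_n$. Take $w_1=a_1\cdots a_s$, $u=a_{s+1}\cdots a_t$, and $w_2=a_{t+1}\cdots a_n$.
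\end{proof}

\section{Decidability}\label{decide}

It remains to check that repeating or erasing the factor $u$ preserves minimality. Fix $k\ge2$, and call two structures \emph{similar} if they contain the same linked patterns with at most $k$ vertices.

\begin{lemma}\label{pump}
Suppose that $G$ has a thread whose base has at least two vertices and whose pin word is $w=w_1uw_2$, factorised as in Lemma~\ref{repeat}. For $m\ge0$, let $G_m=G(w_1u^mw_2)$. Then $G_m$ is similar to $G$, and for every vertex $v'$ of $G_m$ there is a vertex $v$ of $G$ such that $G_m-v'$ is similar to $G-v$.
\end{lemma}
\begin{proof}
By (S1), $w_1u^mw_2\equiv_{k+1}w$, so the first assertion follows from Lemma~\ref{transfer}. For the second there are three cases.

If $v'$ lies in the base or the top, take $v=v'$. The thread survives the deletion, since its base remains nonempty, and Lemma~\ref{transfer} applies again.

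If $v'$ is the first or last pin, let $v$ be the corresponding pin of $G$. The remaining pins form a thread whose pin word has lost its first or last letter. That letter describes the pin that has joined the frame, and it is the same in both structures. By (S2) the shortened words are $\equiv_k$-equivalent, and Lemma~\ref{transfer} applies.

Finally, let $v'$ be an inner pin, corresponding to the letter $a$ in a factorisation $w_1u^mw_2=f'ah'$. Whether this letter lies in $w_1$, in a copy of $u$, or in $w_2$, let $v$ be the pin at the same place in the corresponding factor of $w$, and write $w=fah$ accordingly. The relations $w_1u\equiv_{k+1}w_1$ and $uw_2\equiv_{k+1}w_2$, with (S1), give $f\equiv_{k+1}f'$ and $h\equiv_{k+1}h'$.

In $G-v$, the pins below $v$ form a thread with the original base. The pins above $v$ form another thread, whose base consists of everything below $v$. If $f\ne f'$, then by (S2) and (S3) these words have length at least two, end in the same letter, and are $\equiv_k$-equivalent once that letter is removed. Lemma~\ref{transfer}, applied to the lower thread, shows that changing $f$ to $f'$ gives a similar structure. In the same way, using first letters and the upper thread, we may then change $h$ to $h'$. The result is $G_m-v'$.
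\end{proof}

\begin{theorem}\label{bound}
Let $\LL$ and $\LL'$ be sets of linked patterns with at most $k$ vertices, where $k\ge2$, and put $N=k^6g^{7k+12}$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Av(\LL)$ is not finitely based;
\item[(ii)] $\Av(\LL)$ has a basis element with more than $N$ vertices;
\item[(iii)] $\Av(\LL)$ has a basis element with more than $N$ and at most $2N$ vertices.
\end{itemize}
Moreover, if $\Av(\LL')\not\subseteq\Av(\LL)$, then $\Av(\LL')\setminus\Av(\LL)$ has a member with at most $N$ vertices.
\end{theorem}
\begin{proof}
Let $G$ be a basis element of $\Av(\LL)$ with more than $N$ vertices. Since $N\ge k+3k^6(\ell+1)$, Theorem~\ref{structure} provides a thread with at least $\ell+2$ pins and at least two base vertices. Its pin word has length at least $\ell$, so Lemmas~\ref{repeat} and~\ref{pump} apply. Each $G_m$ lies outside $\Av(\LL)$, while all its one-vertex deletions lie inside. Thus every $G_m$ is a basis element.

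Letting $m$ grow shows that (ii) implies (i), and the converse is clear. The basis element $G_0$ is smaller than $G$ by between $1$ and $\ell\le N$ vertices. Hence a smallest basis element with more than $N$ vertices has at most $2N$, and (ii) is equivalent to (iii).

A smallest member $G$ of $\Av(\LL')\setminus\Av(\LL)$ is a basis element of $\Av(\LL)$. If it had more than $N$ vertices, then $G_0$, being similar to $G$, would be a smaller member.
\end{proof}

Whether a given structure lies in $\Av(\LL)$, or in its basis, is a finite check. Proposition~\ref{reduce} and Theorem~\ref{bound} therefore prove Theorem~\ref{main} and the algorithmic assertions of Theorem~\ref{general}.

Passing to the substitution closure does not enlarge the linked patterns. So, for a fixed set of colours, if the members of $B$ have at most $k$ vertices and $\langle\Av(B)\rangle$ is finitely based, then its basis elements have $2^{O(k)}$ vertices. In general nothing better is true.

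\begin{proposition}
For structures with three colours and arbitrarily large $k$, there is a set $B$ of structures with at most $k$ vertices such that the basis of $\langle\Av(B)\rangle$ is finite and has an element with $2^{\Omega(k)}$ vertices.
\end{proposition}
\begin{proof}
Use the colours $0,1,2$ with the trivial involution, and think of $0$ as a nonedge. For large $m$, put $k=2m+2$ and $n=\lfloor2^{m/4-2}\rfloor$. Choose $w\in\{1,2\}^n$ so that the $2(n-m+1)$ factors of length $m$ of $w$ and of its reverse are all different. This is possible because, in a random word, each of the fewer than $2n^2$ possible coincidences has probability at most $2^{-\lfloor m/2\rfloor}$.

Let $H$ be the path whose edge colours spell $w$, and let $Z$ be the substructure on its first $m+1$ and last $m+1$ vertices. Let $B$ consist of $Z$ and all structures with at most $k$ vertices that $H$ does not contain. The path $H$ is prime. Its proper prime substructures with at least three vertices are proper subpaths, and none of these contains $Z$. So $H$ is a basis element of $\langle\Av(B)\rangle$.

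Now consider a thread with at least two base vertices in any basis element $G$. By Lemmas~\ref{prime} and~\ref{absorb}, its inner pins lie in a prime substructure of $G-v$, where $v$ is a base vertex. They therefore induce a member of $\Av(B)$. No inner pin has three neighbours among the others, so $\alpha_i=0$ for $5\le i<r$, and $p_5,\dots,p_{r-1}$ induce a path. Any $m+1$ consecutive edges of this path occur in $H$. By the choice of $w$, the path has at most $n$ edges. Theorem~\ref{structure} now bounds the size of $G$.
\end{proof}

\section{Infinite Bases}

Threads also describe the basis when it is infinite. We use the theorem of B\"uchi, Elgot, and Trakhtenbrot that a set of finite words defined by a monadic second-order (MSO) sentence is a regular language, together with the usual encoding of structures of bounded linear clique-width by words; see Courcelle and Engelfriet~\cite{CE}. The following result completes the proof of Theorem~\ref{general}.

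\begin{theorem}
If $\LL$ is a finite set of linked patterns and $\Av(\LL)$ is a permutation class, then the permutations in its basis have a rational generating function.
\end{theorem}
\begin{proof}
Let the patterns have at most $k$ vertices. Fix an order on $\LL$, and on the vertices and links of each of its members. Given a permutation $\pi$ in the basis, take the first member of $\LL$ that it contains, and the lexicographically first occurrence $Z$ of that member. List the points of $Z$, then the bottlenecks of the first link in their order, then those of the second link, and so on, omitting repetitions. This gives a canonical list $v_1,\dots,v_n$ of all the points of $\pi$.

Call two points of $S_i=\{v_1,\dots,v_i\}$ \emph{alike at time $i$} if no point outside $S_i$ splits them. By Theorem~\ref{structure}, $S_i$ is the union of a subset of $Z$ and at most $3k^6$ initial segments $\{p_0,\dots,p_j\}$ of threads. Within such a segment, any two of $p_1,\dots,p_{j-1}$ with the same colour $\alpha$ are alike, by (T1) and (T2). As there are four colours, $S_i$ has at most $q=k+18k^6$ classes of alike points. Number these classes in order of their earliest members.

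Encode $\pi$ by a word of length $n$ whose $i$th letter records:
\begin{itemize}
\item the colour in which $v_i$ sees each class at time $i-1$;
\item the class at time $i$ into which each class at time $i-1$ falls;
\item the class of $v_i$ at time $i$.
\end{itemize}
Giving unused entries a fixed default value, we may regard each letter as a colouring of $\{1,\dots,q\}$, a map from this set to itself, and an element of it.

Every word over this finite alphabet defines a structure on its positions. To find the colour in which position $j$ sees an earlier position $i$, follow the class of $i$ through the maps up to time $j-1$, and read its colour from the $j$th letter. This is an MSO definition, and it recovers $\pi$ from its code.

The relation $z\in\cl(x,y)$ says that every module containing $x$ and $y$ contains $z$, so it is MSO-definable, also after deleting a point. Hence so are membership of the basis, the occurrence $Z$, the bottlenecks and, by (B1), their order. One MSO sentence can therefore say that a word defines a permutation in the basis, that its positions are in canonical order, and that its letters are those prescribed above. The resulting regular language is in length-preserving bijection with the permutations in the basis, and regular languages have rational generating functions.
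\end{proof}

\section{Concluding Remarks}

\minisec{Complexity}
The algorithm of Theorem~\ref{main} is not practical. For a fixed set of colours, Theorem~\ref{bound} shows that having an infinite basis can be verified in nondeterministic exponential time: guess a basis element of the size given in (iii) and test it. We have not determined the complexity of the problem, nor do we have an explicit classification of the kind obtained in~\cite{ARS,GO} for one basis element.

\minisec{Wreath products of graph classes}
The proof of Proposition~\ref{reduce} uses the left-to-right order of a permutation to choose a partition into intervals, which is why wreath products were restricted to permutations. Theorem~\ref{bound} has no such restriction. To treat wreath products of graph classes it would be enough to compute linked patterns for them.

\minisec{Deflatability}
Albert, Atkinson, Homberger, and Pantone~\cite{AAHP} call a permutation class \emph{deflatable} if its simple members all lie in a proper subclass. Equivalently, $\C\subseteq\langle\Av(\beta)\rangle$ for some $\beta\in\C$. Theorem~\ref{general} lets us test each candidate $\beta$, so a search will certify every finitely based deflatable class. It does not tell us when to abandon the search.

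\begin{question}
Is deflatability decidable for finitely based permutation classes?
\end{question}

\begin{thebibliography}{99}

\bibitem{AAHP} M.~H. Albert, M.~D. Atkinson, C.~Homberger, and J.~Pantone. Deflatability of permutation classes. \emph{Australas. J. Combin.} 64 (2016), 252--276.

\bibitem{ARS} M.~D. Atkinson, N.~Ru\v{s}kuc, and R.~Smith. Substitution-closed pattern classes. \emph{J. Combin. Theory Ser. A} 118 (2011), 317--340.

\bibitem{AS} M.~D. Atkinson and T.~Stitt. Restricted permutations and the wreath product. \emph{Discrete Math.} 259 (2002), 19--36.

\bibitem{Bri} R.~Brignall. Wreath products of permutation classes. \emph{Electron. J. Combin.} 14 (2007), R46.

\bibitem{BCJO} R.~Brignall, H.~Choi, J.~Jeong, and S.~Oum. Deciding whether there are infinitely many prime graphs with forbidden induced subgraphs. \emph{Discrete Appl. Math.} 257 (2019), 60--66.

\bibitem{BHV} R.~Brignall, S.~Huczynska, and V.~Vatter. Decomposing simple permutations, with enumerative consequences. \emph{Combinatorica} 28 (2008), 385--400.

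\bibitem{BRV} R.~Brignall, N.~Ru\v{s}kuc, and V.~Vatter. Simple permutations: decidability and unavoidable substructures. \emph{Theoret. Comput. Sci.} 391 (2008), 150--163.

\bibitem{CKOS} M.~Chudnovsky, R.~Kim, S.~Oum, and P.~Seymour. Unavoidable induced subgraphs in large graphs with no homogeneous sets. \emph{J. Combin. Theory Ser. B} 118 (2016), 1--12.

\bibitem{CE} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.

\bibitem{CI} A.~Cournier and P.~Ille. Minimal indecomposable graphs. \emph{Discrete Math.} 183 (1998), 61--80.

\bibitem{EGMS} A.~Ehrenfeucht, H.~N. Gabow, R.~M. McConnell, and S.~J. Sullivan. An $O(n^2)$ divide-and-conquer algorithm for the prime tree decomposition of two-structures and modular decomposition of graphs. \emph{J. Algorithms} 16 (1994), 283--294.

\bibitem{Gia} V.~Giakoumakis. On the closure of graphs under substitution. \emph{Discrete Math.} 177 (1997), 83--97.

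\bibitem{GO} V.~Giakoumakis and S.~Olariu. All minimal prime extensions of hereditary classes of graphs. \emph{Theoret. Comput. Sci.} 370 (2007), 74--93.

\bibitem{Lov} L.~Lov\'asz. Normal hypergraphs and the perfect graph conjecture. \emph{Discrete Math.} 2 (1972), 253--267.

\bibitem{Sim} I.~Simon. Piecewise testable events. In \emph{Automata Theory and Formal Languages}, Lecture Notes in Comput. Sci. 33, Springer, 1975, 214--222.

\bibitem{Zve} I.~Zverovich. Extension of hereditary classes with substitutions. \emph{Discrete Appl. Math.} 128 (2003), 487--509.

\end{thebibliography}

\end{document}
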